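\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\textup{d}}
\newcommand{\RG}{\operatorname{RG}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\gr}{\operatorname{gr}}

\title{Probabilistic identities in pro-$p$ groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A word $w$ is a probabilistic identity of a profinite group if it vanishes on a set of positive Haar measure. Shalev conjectured that a finitely generated pro-$p$ group with a probabilistic identity satisfies a law. In our first main result we prove this, without assuming finite generation, whenever $w$ is not a law of $C_p\wr C_p$. The group is then virtually locally nilpotent (Theorem~\ref{thm:main}). This covers the $n$th Engel word for $p>n$, and every word outside the second derived subgroup of the free group for all but finitely many $p$. For such a word and large $p$, we bound the nilpotency class of an open subgroup in terms of $w$ alone, and show that $w$ is a coset identity (Theorem~\ref{thm:large}). Our second main result applies to all words and all primes: a finitely generated pro-$p$ group of positive rank gradient has no probabilistic identity (Theorem~\ref{thm:rg}). This answers a question of Kionke, Otmen, Toti, Vannacci and Weigel. The general case of Shalev's conjecture is not settled here.
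\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Write $F_d$ for the free group on $x_1,\ldots,x_d$, and let $1\ne w\in F_d$. For a profinite group $G$ with normalised Haar measure $\mu$, set
\[
G_w=\{g\in G^d:w(g)=1\},\qquad \dd w(G)=\mu(G_w).
\]
We call $w$ a \emph{probabilistic identity} of $G$ if $\dd w(G)>0$. We call it a \emph{coset identity} if $G_w$ contains a coset $aN^d$ with $N$ an open subgroup of $G$. A group with no probabilistic identity is \emph{randomly free}.

There is a parallel notion for a discrete group $\Gamma$. A sequence $M=(\mu_n)$ of probability measures on $\Gamma$ \emph{measures index uniformly} if $\mu_n(xH)\to1/[\Gamma:H]$ uniformly over all cosets of all subgroups. One then puts $\dd w_M(\Gamma)=\limsup_n\mu_n^d(\Gamma_w)$. Simple commutators are well understood in both settings.

\begin{theorem}[Shalev \cite{shalev}; Martino, Tointon, Valiunas and Ventura {\cite[Theorem 1.5]{mtvv}}]\label{thm:mtvv}
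Let $w=[x_1,\ldots,x_{k+1}]$. Let $G$ be either a finitely generated profinite group with $\dd w(G)>0$, or a finitely generated discrete group with $\dd w_M(G)>0$ for some $M$ that measures index uniformly. Then $G$ is virtually $k$-step nilpotent.
\end{theorem}

The proofs rely on the shape of the word: the solutions in the last variable form a centraliser, which is a subgroup. Most words have no such feature. Nonetheless, the following is expected.

\begin{conjecture}[Shalev {\cite[Conjectures 2 and 3]{shalev.lie}}]\label{conj}
A finitely generated pro-$p$ group with a probabilistic identity, and in particular one with a coset identity, satisfies a law.
\end{conjecture}

Larsen and Shalev \cite{ls} ask the same question for residually finite groups, and answer it for linear groups. Kionke, Otmen, Toti, Vannacci and Weigel \cite{kotvw} prove the conjecture for analytic groups and for various free constructions. These results restrict the group. Our first main result restricts only the word.

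\begin{theorem}\label{thm:main}
Let $p$ be a prime, and let $w$ be a word that is not a law of $C_p\wr C_p$. Let $G$ be a pro-$p$ group, and suppose that $\mu(w^{-1}(g))>0$ for some $g\in G$. Then $G$ has an open normal subgroup $N$ such that, for each $r\in\N$, the $r$-generator subgroups of $N$ are nilpotent of bounded class. In particular, $G$ satisfies a law, and if $G$ is finitely generated then it is virtually nilpotent.
\end{theorem}

The theorem becomes false if $C_p\wr C_p$ is replaced by $C_p\wr C_{p^2}$, and the word `virtually' cannot be removed; see \S\ref{sec:examples}.

The Engel words $e_n=[x_1,{}_n\,x_2]=[x_1,x_2,\ldots,x_2]$ are a natural test case. De las Heras, Toti and Vannacci \cite{htv} show that every fibre of $e_n$ is null in a profinite group that has $C_p\wr C_{p^l}$ as a quotient for every $l$. They ask whether sections suffice in place of quotients, and point out that this would give Conjecture~\ref{conj} for Engel words. We answer their question for pro-$p$ groups with $p>n$.

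\begin{corollary}\label{cor:engel}
Let $p>n$, and let $G$ be a pro-$p$ group in which some fibre of $e_n$ has positive measure. Then $G$ is virtually locally nilpotent, and $C_p\wr C_{p^l}$ is a section of $G$ for only finitely many $l$.
\end{corollary}

If $w\in F_d''$ then $w$ is a law of the metabelian group $C_p\wr\Z_p$, which is not virtually nilpotent. For all other words and large $p$, we obtain a conclusion that depends neither on the group nor on the probability.

\begin{theorem}\label{thm:large}
For every $w\in F_d\setminus F_d''$ there exist $p_0,c\in\N$ and $\eps>0$ such that the following hold for every prime $p\ge p_0$ and every pro-$p$ group $G$.
\begin{enumerate}
\item If $\dd w(G)>0$, then $G$ has an open normal $c$-step nilpotent subgroup $N$ such that $w$ vanishes on some coset $aN^d$.
\item If $\dd w(G)>1-\eps$, then $w$ is a law of $G$.
\end{enumerate}
\end{theorem}

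Thus, for large $p$, positive probability forces virtual nilpotence of pro-$p$ groups exactly when $w\notin F_d''$. Part (2) answers the gap question \cite[\S1]{abgk} for these words and groups. The results also transfer to discrete groups, where they extend the independence theorem \cite[Theorem 1.12]{mtvv} to many further words in the residually-$p$ case.

\begin{corollary}\label{cor:discrete}
Let $\Gamma$ be a finitely generated residually-$p$ group, and let $w$ be a word that is not a law of $C_p\wr C_p$. Then $\dd w_M(\Gamma)$ is a limit, and has the same value for all $M$ that measure index uniformly. If this value is positive, then $\Gamma$ is virtually nilpotent and $w$ is a coset identity of $\Gamma$.
\end{corollary}

These results are proved in \S\S\ref{sec:diff}--\ref{sec:nilp}.

\bigskip\noindent\textsc{Arbitrary words.}
Write $d(H)$ for the least number of topological generators of $H$. The \emph{rank gradient} of a finitely generated profinite group $G$ is
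\[
\RG(G)=\inf\{d(H)/[G:H]: H\text{ open and normal in }G\}.
\]
For infinite $G$, Schreier's inequality shows that this agrees with the usual definition. Nikolov \cite{nikolov} proved that a pro-$p$ group of positive rank gradient has no coset identity. It is asked in \cite{kotvw} whether such a group is randomly free, and this is verified there for virtually free groups and several related classes. Our second main result answers the question in general.

\begin{theorem}\label{thm:rg}
Let $G$ be a finitely generated pro-$p$ group with $\RG(G)>0$. Then every fibre of every non-trivial word map on $G$ is null. In particular, for each $k$, almost every $k$-tuple in $G$ freely generates an abstract free group.
\end{theorem}

Consequently, if the pro-$p$ completion of a finitely generated group $\Gamma$ has positive rank gradient, then $\dd w_M(\Gamma)=0$ for every $w\ne1$ and every $M$ that measures index uniformly. We prove Theorem~\ref{thm:rg} in \S\S\ref{sec:ann}--\ref{sec:rg}.

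\bigskip\noindent\textsc{Earlier methods.}
Theorem~\ref{thm:main} has several predecessors. For laws, results of this type are due to Wilson \cite{wilson} and to Burns and Medvedev \cite{bm}. For the coset identity $x^p$ there is Khukhro's theorem on splitting automorphisms \cite{khukhro}.

We linearise $w$ by the method of Higman, as Wilson and Zelmanov \cite{wz} did to obtain a Lie identity from a coset identity. Three further observations make this method sufficient. First, a linearisation of given degree uses only boundedly many solutions, so a coset of high density will do. Second, linearising in a higher degree than the leading term of $w$ produces an Engel identity. Third, the coset representatives can be removed by a refinement of the lower central filtration that still detects the nilpotency class. The deep inputs are the theorems of Kostrikin and Zelmanov on Engel Lie algebras.

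The proof of Theorem~\ref{thm:rg} uses Fox derivatives, together with a shortening argument familiar from the ideal theory of group rings \cite{passman}. What matters for us is that this argument keeps the size of the support bounded.

\bigskip\noindent\textsc{What remains open.}
These results fall short of Conjecture~\ref{conj}. For a general pro-$p$ group they say nothing about laws of $C_p\wr C_p$, and in particular nothing about the words in $F_d''$. The following is a natural next case.

\begin{question}
Does Corollary~\ref{cor:engel} hold for $p\le n$?
\end{question}

\bigskip\noindent\textsc{Notation.}
Commutators and Lie brackets are left-normed, $[x,y]=x^{-1}y^{-1}xy$, and modules are right modules. We write $\gamma_i$ for the terms of the lower central series and $\Phi$ for the Frattini subgroup.

\section{Dense cosets and iterated differences}\label{sec:diff}

\begin{definition}[density]
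Let $N$ be an open normal subgroup of a profinite group $G$, and let $a\in G^d$. The \emph{density of $w$ on $aN^d$} is $\mu(G_w\cap aN^d)/\mu(aN^d)$.
\end{definition}

The density cannot decrease when we factor out an open normal subgroup of $G$ contained in $N$.

\begin{lemma}\label{lem:density}
Suppose that $\dd w(G)>0$, and let $\eta\in(0,1)$. Then there are an open normal subgroup $N$ and a coset $aN^d$ on which $w$ has density greater than $1-\eta$.
\end{lemma}

\begin{proof}
The set $G_w$ is compact, so every open set containing it also contains some $G_wN^d$. By regularity of $\mu$, we can choose $N$ with $(1-\eta)\mu(G_wN^d)<\mu(G_w)$. Now average over the cosets of $N^d$ that make up $G_wN^d$.
\end{proof}

We next set up the linearisation. Let $Y_0,\ldots,Y_m$ be disjoint finite sets. Let $E$ be the free group on $\{x_1,\ldots,x_d\}\cup Y_0\cup\cdots\cup Y_m$, and let $K$ be the normal closure of $Y_0\cup\cdots\cup Y_m$ in $E$. The group $K$ is free on the conjugates $y^f$ with $y\in\bigcup_iY_i$ and $f\in F_d$. We say that $y^f$ has \emph{colour} $i$ if $y\in Y_i$.

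For $S\subseteq\{0,\ldots,m\}$, let $\rho_S$ be the endomorphism of $E$ that kills $Y_i$ for $i\in S$ and fixes the other generators. Write $\rho_i=\rho_{\{i\}}$. Given $U\in K$, define
\[
U_{-1}=U,\qquad U_i=U_{i-1}\,\rho_i(U_{i-1})^{-1}\quad(0\le i\le m),\qquad \partial U=U_m.
\]

\begin{lemma}[Higman]\label{lem:higman}
Let $U\in K$.
\begin{enumerate}
\item The element $\partial U$ is the product, in some order, of the $2^{m+1}$ elements $\rho_S(U)^{(-1)^{|S|}}$.
\item For every $t$, the element $\partial U$ is congruent modulo $\gamma_t(K)$ to a product of powers of commutators in the $y^f$, each of which involves every colour. In particular, $\partial U\in\gamma_{m+1}(K)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first statement follows by induction on $m$. For the second, the $\rho_i$ are commuting idempotents, so $\rho_j(U_i)=1$ whenever $j\le i$. Hence every $\rho_j$ kills $\partial U$.

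The element $\partial U$ involves only finitely many of the $y^f$. Modulo $\gamma_t$, it is uniquely an ordered product of powers of basic commutators in those generators \cite[Chapter 11]{hall}. The map $\rho_j$ kills the basic commutators that involve colour $j$ and fixes the rest. By uniqueness, the rest have exponent zero.
\end{proof}

As a first application, a word of high density on a coset of a nilpotent subgroup vanishes on the whole coset.

\begin{lemma}\label{lem:gap}
Let $N$ be an open normal $c$-step nilpotent subgroup of a profinite group $G$. If $w$ has density greater than $1-2^{-c-1}$ on $aN^d$, then $w$ vanishes on $aN^d$.
\end{lemma}

\begin{proof}
Take $m=c$ and $Y_i=\{y_{i1},\ldots,y_{id}\}$. Set $u_j=y_{0j}y_{1j}\cdots y_{cj}$ and
\[
U=w(x_1u_1,\ldots,x_du_d)\,w(x_1,\ldots,x_d)^{-1}\in K.
\]
Fix $g\in aN^d$. Define $\theta:E\to G$ by sending $x_j$ to $g_j$ and the $y_{ij}$ to independent uniformly random elements of $N$. For each proper subset $S$ of $\{0,\ldots,c\}$, the tuple $(g_j\,\theta\rho_S(u_j))_j$ is uniformly distributed on $aN^d$. We may therefore choose $\theta$ so that all these tuples lie in $G_w$.

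Then $\theta\rho_S(U)=w(g)^{-1}$ for every proper subset $S$, while $\rho_{\{0,\ldots,c\}}(U)=1$. Lemma~\ref{lem:higman}(1) gives $\theta(\partial U)=w(g)^{\pm1}$. Lemma~\ref{lem:higman}(2) gives $\theta(\partial U)\in\gamma_{c+1}(N)=1$.
\end{proof}

\section{An Engel identity}\label{sec:engel}

We regard $\Z\wr\Z$ as generated by $y$ and $z$. Its base group is the additive group of $\Z[y^{\pm1}]$, with $z$ corresponding to $1$. Let $v=(v_1,\ldots,v_d)$ be a tuple of words in $y$ and $z$, and put $W(y,z)=w(v_1,\ldots,v_d)$. The value of $W(y,z)W(y,1)^{-1}$ in $\Z\wr\Z$ lies in the base group, so it is a Laurent polynomial
\[
P_v(y)=\sum_kb_ky^k.
\]
For $m\ge0$ we define its \emph{$m$th moment} to be
\[
\kappa_m(v)=\sum_kb_kk^m,
\]
with the convention $0^0=1$.

\begin{lemma}\label{lem:moment}
\leavevmode
\begin{enumerate}
\item If $w$ is not a law of $C_p\wr C_p$, then $p\nmid\kappa_m(v)$ for some $v$ and some $m<p$.
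\item If $w\notin F_d''$, then $\kappa_m(v)\ne0$ for some $v$ and $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose first that the exponent sum $n$ of some $x_j$ in $w$ is prime to $p$. Taking $v_j=z$ and $v_i=1$ for $i\ne j$ gives $\kappa_0(v)=n$.

Otherwise, $W(y,1)$ is trivial in $C_p\wr C_p$ for every $v$. This group is generated by the images of $y$ and $z$, so we can choose $v$ such that $W(y,z)$ is non-trivial in it. Then $P_v$ is non-zero in $\Fp[y]/(y^p-1)$. The Vandermonde matrix $(r^m)$, with $r\in\Fp$ and $0\le m<p$, is invertible. Hence one of $\kappa_0(v),\ldots,\kappa_{p-1}(v)$ is prime to $p$.

(2) The Magnus embedding places $F_d/F_d''$ inside $\Z^d\wr\Z^d$. Homomorphisms to $\Z\wr\Z$ separate the points of the latter group, so $w$ is not a law of $\Z\wr\Z$. Arguing as in (1), we find $v$ with $P_v\ne0$. Invertibility of Vandermonde matrices over $\mathbb Q$ then gives a non-zero moment.
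\end{proof}

The main step in the proof of Theorem~\ref{thm:main} is the following proposition. Nothing in it depends on the index of $N$.

\begin{prop}\label{prop:engel}
Let $N$ be a normal subgroup of a finite $p$-group $G$. Suppose that $p\nmid\kappa_m(v)$, and that $w$ has density greater than $1-2^{-m-1}$ on some coset $aN^d$. Then there is a Lie algebra over $\Fp$ that is generated by $d(N)$ elements, satisfies the identity $[\xi,{}_m\,\eta]=0$, and has nilpotency class at least that of $N$.
\end{prop}

\begin{proof}
\emph{Step 1: the Lie algebra.} Let
\[
L=\bigoplus_{i\ge1}L_i,\qquad L_i=\gamma_i(N)/\gamma_i(N)^p\gamma_{i+1}(N).
\]
This is a Lie algebra over $\Fp$ generated by $L_1$, and $G/N$ acts on it by graded automorphisms. Let $I$ be the augmentation ideal of $\Fp[G/N]$, which is nilpotent. For $s\ge0$, let $L_i^s$ be the span of the brackets $[\xi_1,\ldots,\xi_i]$ with $\xi_j\in L_1I^{s_j}$ and $s_1+\cdots+s_i\ge s$.

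We have $L_i^0=L_i$, and $L_i^s=0$ for large $s$. The Jacobi identity gives $[L_i^s,L_j^t]\subseteq L_{i+j}^{s+t}$. Expanding a bracket one entry at a time gives
\begin{equation}\label{eq:trivial}
\xi^h\equiv\xi\pmod{L_i^{s+1}}\qquad\text{for all }\xi\in L_i^s,\ h\in G.
\end{equation}
Set $\gr L=\bigoplus_{i,s}L_i^s/L_i^{s+1}$. By construction, this Lie algebra is generated by $\bigoplus_sL_1^s/L_1^{s+1}$, which has dimension $d(N)$.

Suppose that $\gr L$ is $c$-step nilpotent. Then $L_{c+1}^s=L_{c+1}^{s+1}$ for every $s$, so $L_{c+1}=0$. The finite abelian $p$-group $\gamma_{c+1}(N)/\gamma_{c+2}(N)$ is therefore $p$-divisible, and hence trivial. Thus $N$ is $c$-step nilpotent. It remains to prove the Engel identity in $\gr L$.

\smallskip
\emph{Step 2: a multilinear identity.} In the notation of \S\ref{sec:diff}, take $Y_i=\{y_i\}$ for $0\le i\le m$. Set $u_j=v_j(y_1\cdots y_m,\,y_0)$ and
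\[
U=w(x_1u_1,\ldots,x_du_d)\,w(x_1,\ldots,x_d)^{-1}\in K.
\]
Apply Lemma~\ref{lem:higman}(2) with $t$ greater than both $m+1$ and the class of $N$. The commutators of weight exactly $m+1$ in the resulting product define an integral Lie polynomial $\Lambda$ in the symbols $y_i^f$. Each monomial of $\Lambda$ contains each colour exactly once. Let $\Lambda_0(y_0,\ldots,y_m)$ be the multilinear Lie polynomial obtained by replacing every $y_i^f$ by $y_i$. We claim that $\gr L$ satisfies $\Lambda_0=0$.

By multilinearity it suffices to test homogeneous elements. Let $\xi_i\in L_{n_i}^{s_i}$, and choose representatives $h_i\in\gamma_{n_i}(N)$. Put $n=\sum_in_i$ and $s=\sum_is_i$. For $g\in aN^d$, define $\theta:E\to G$ by $x_j\mapsto g_j$ and $y_i\mapsto h_i$.

The elements $\theta\rho_S(u_j)$ lie in $N$ and do not depend on $g$. If $g$ is uniformly distributed on $aN^d$, then so is each of the $2^{m+1}$ tuples $(g_j\,\theta\rho_S(u_j))_j$. One of these tuples is $g$ itself. By the density hypothesis, we can choose $g$ so that all of them lie in $G_w$. Then $\theta\rho_S(U)=1$ for every $S$, and so $\theta(\partial U)=1$.

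The map $\theta$ sends generators of colour $i$ into $\gamma_{n_i}(N)$, and it kills $\gamma_t(K)$. A commutator that involves every colour and has weight greater than $m+1$ is therefore sent into $\gamma_{n+1}(N)$. It follows that $\Lambda$ vanishes in $L_n$ under the substitution $y_i^f\mapsto\xi_i^{f(g)}$. By \eqref{eq:trivial}, this gives $\Lambda_0(\xi_0,\ldots,\xi_m)\in L_n^{s+1}$, which proves the claim.

\smallskip
\emph{Step 3: the coefficient.} Write
\[
\Lambda_0=\sum_{\sigma\in S_m}\lambda_\sigma\,[y_0,y_{\sigma(1)},\ldots,y_{\sigma(m)}],
\]
and let $\lambda=\sum_\sigma\lambda_\sigma$, so that $\Lambda_0(\xi,\eta,\ldots,\eta)=\lambda[\xi,{}_m\,\eta]$. We finish by showing that $\lambda=\kappa_m(v)$.

Consider $\Z\wr\Z^m$, with base group $\Z[t_1^{\pm1},\ldots,t_m^{\pm1}]$, and let $\mathfrak m=(t_1-1,\ldots,t_m-1)$. Map $E$ to this group by sending each $x_j$ to the identity, $y_0$ to the element $1$ of the base group, and $y_i$ to $t_i$ for $i\ge1$. The image of $U_0$ is $P_v(t_1\cdots t_m)$. For $i\ge1$, the map $\rho_i$ induces the substitution $t_i=1$. The image of $\partial U$ is therefore
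\[
\sum_kb_k\prod_{i=1}^m(t_i^k-1)\equiv\kappa_m(v)\prod_{i=1}^m(t_i-1)\pmod{\mathfrak m^{m+1}}.
\]
On the other hand, $\gamma_{m+2}(\Z\wr\Z^m)\subseteq\mathfrak m^{m+1}$. By the definition of $\Lambda_0$, the image of $\partial U$ is thus congruent to $\lambda\prod_i(t_i-1)$ modulo $\mathfrak m^{m+1}$. The product $\prod_i(t_i-1)$ belongs to a $\Z$-basis of $\mathfrak m^m/\mathfrak m^{m+1}$, so $\lambda=\kappa_m(v)$.
\end{proof}

\section{Nilpotence of open subgroups}\label{sec:nilp}

We use the following two theorems on Lie algebras satisfying the $m$-Engel identity $[\xi,{}_m\,\eta]=0$.

\begin{theorem}[Kostrikin \cite{kostrikin}]\label{thm:kostrikin}
If $m<p$, then every $r$-generator $m$-Engel Lie algebra over $\Fp$ is nilpotent of class bounded in terms of $p$ and $r$.
\end{theorem}

\begin{theorem}[Zelmanov \cite{zelmanov}]\label{thm:zelmanov}
For every $m$ there exist $p_1$ and $c$ such that every $m$-Engel Lie algebra over a field of characteristic zero, or of characteristic at least $p_1$, is $c$-step nilpotent.
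\end{theorem}

The second statement is often given only in characteristic zero. The version above follows by expressing $[\xi_1,\ldots,\xi_{c+1}]$ in terms of the linearised Engel identity over $\mathbb Q$ and clearing denominators.

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Choose $v$ and $m$ with $\kappa_m(v)\ne0$, using Lemma~\ref{lem:moment}. Let $p_1$ and $c$ be given by Theorem~\ref{thm:zelmanov}. Set
\[
p_0=\max\{p_1,|\kappa_m(v)|+1\},\qquad \eps=2^{-\max\{m,c\}-1}.
\]
Suppose that $p\ge p_0$, and that $w$ has density greater than $1-\eps$ on $aN^d$. Proposition~\ref{prop:engel} and Theorem~\ref{thm:zelmanov} show that $N/T$ is $c$-step nilpotent for every open normal subgroup $T$ of $G$ contained in $N$. Hence $N$ is $c$-step nilpotent, and Lemma~\ref{lem:gap} shows that $w$ vanishes on $aN^d$. In part (1), such a coset exists by Lemma~\ref{lem:density}. In part (2), we take $N=G$.
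\end{proof}

In the same way, Lemma~\ref{lem:moment}(1), Proposition~\ref{prop:engel} and Theorem~\ref{thm:kostrikin} give the following.

\begin{lemma}\label{lem:fg}
Let $w$ be a word that is not a law of $C_p\wr C_p$, and let $N$ be a finitely generated open normal subgroup of a pro-$p$ group. If $w$ has density greater than $1-2^{-p}$ on some coset $aN^d$, then $N$ is nilpotent of class bounded in terms of $p$ and $d(N)$.\qed
\end{lemma}

A subgroup need not inherit a probabilistic identity, so one more argument is needed when $G$ is not finitely generated. We show that any finite subset of $N$ lies in a finitely generated subgroup that does inherit the density.

\begin{prop}\label{prop:local}
Let $w$ be a word that is not a law of $C_p\wr C_p$, and let $N$ be an open normal subgroup of a pro-$p$ group $G$. Suppose that $w$ has density greater than $1-2^{-p}$ on $aN^d$. Then any $r$ elements of $N$ generate a nilpotent subgroup of class bounded in terms of $p$, $d$, $r$ and $[G:N]$.
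\end{prop}

\begin{proof}
Fix $h_1,\ldots,h_r\in N$, and let $\widehat F$ be the free pro-$p$ group on $x_1,\ldots,x_d,y_1,\ldots,y_r$. For $g\in G^d$, define $\theta_g:\widehat F\to G$ by $x_j\mapsto g_j$ and $y_i\mapsto h_i$. Let $Y=\langle y_1,\ldots,y_r\rangle\Phi(\widehat F)$, a normal subgroup of index $p^d$. For $g\in aN^d$, set
\[
R=Y\cap\theta_g^{-1}(N).
\]
This open normal subgroup does not depend on the choice of $g$ in the coset, and it contains the $y_i$. By Schreier's inequality, $d(R)\le(d+r)p^d[G:N]$.

Let $u\in R^d$. The endomorphism of $\widehat F$ given by $x_j\mapsto x_ju_j$ and $y_i\mapsto y_i$ is surjective modulo $\Phi(\widehat F)$, so it is an automorphism. Consequently the map
\[
\tau_u:g\mapsto(g_1\theta_g(u_1),\ldots,g_d\theta_g(u_d))
\]
permutes $G^d$, and induces a permutation of $(G/T)^d$ for every open normal subgroup $T$. It also maps $aN^d$ into itself. It therefore preserves the uniform measure on $aN^d$.

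Choose $g\in aN^d$ and $u\in R^d$ independently and uniformly. Then $w(\tau_u(g))=1$ with probability greater than $1-2^{-p}$. By Fubini's theorem, the same bound holds over $u$ alone for some fixed $g$. For this $g$, put $G_1=\theta_g(\widehat F)$ and $N_1=\theta_g(R)$. Then $N_1$ is open and normal in $G_1$, and $w$ has density greater than $1-2^{-p}$ on $gN_1^d$. Since $N_1$ contains the $h_i$ and $d(N_1)\le d(R)$, the result follows from Lemma~\ref{lem:fg}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The fibres of $w$ over the conjugates of $g$ are disjoint and have the same positive measure. Hence $g$ has finitely many conjugates. Let $Z$ be the closed subgroup they generate, so that $C_G(Z)$ is open.

We have $\dd w(G/Z)>0$. By Lemma~\ref{lem:density} and Proposition~\ref{prop:local}, the group $G/Z$ has an open normal subgroup $N_0/Z$ whose $r$-generator subgroups have bounded class for each $r$. Put $N=N_0\cap C_G(Z)$. Since $N\cap Z$ is central in $N$, the same holds for $N$, with each bound increased by one.

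If the $2$-generator subgroups of $N$ have class at most $k$, and $e=[G:N]$, then $G$ satisfies the law $[x_1^e,{}_k\,x_2^e]$. If $G$ is finitely generated then so is $N$, and hence $N$ is nilpotent.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:engel}]
The base group of $C_p\wr C_{p^l}$ is $\Fp[y]/(y-1)^{p^l}$, and in it $[z,{}_n\,y]=(y-1)^n$. For $n<p$, the word $e_n$ is therefore not a law of $C_p\wr C_p$, and Theorem~\ref{thm:main} applies. Its proof gives a law $[x_1^e,{}_k\,x_2^e]$ of $G$ with $e$ a power of $p$. At $(yz,y)$ this word takes the value $(y-1)^{e-1+ek}$, which is non-zero once $p^l\ge e(k+1)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:discrete}]
Let $G$ be the pro-$p$ completion of $\Gamma$. The measures in $M$ converge to the uniform measure on each finite quotient of $\Gamma$, so $\dd w_M(\Gamma)\le\dd w(G)$. If $\Gamma$ is not virtually nilpotent, then neither is $G$, and Theorem~\ref{thm:main} gives $\dd w_M(\Gamma)=0$ for every $M$.

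If $\Gamma$ is virtually nilpotent, we use \cite[Corollaries 1.14 and 1.18]{mtvv}. These state that, for any word in a finitely generated virtually nilpotent group, $\dd w_M$ is a limit independent of $M$, and is positive exactly when $w$ is a coset identity.
\end{proof}

\section{Annihilators of small support}\label{sec:ann}

From now on the word and the prime are arbitrary. Let $G$ be a finitely generated pro-$p$ group, and set
\[
N_0=G,\qquad N_{i+1}=\Phi(N_i),\qquad V_i=N_i/N_{i+1}.
\]
The $N_i$ are open and normal, and their intersection is trivial. Each $V_i$ is a module for the abstract group algebra $\Fp[G]$. Define the two-sided ideal
\[
\mathfrak a=\{\beta\in\Fp[G]:V_i\beta=0\text{ for all sufficiently large }i\}.
\]

\begin{lemma}\label{lem:fox}
Suppose that $G$ has a probabilistic identity, and let $\ell$ be the least length of one. Then $\mathfrak a$ contains a non-zero element whose support has size at most $\ell$.
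\end{lemma}

\begin{proof}
Let $w\in F_d$ be a probabilistic identity of length $\ell$. By minimality it is cyclically reduced, and we may assume that it involves $x_1$. For $0\le k\le\ell$, let $w_k$ be the word left after deleting the first $k$ letters of $w$. Define the Fox derivative
\[
D=\sum_{k:\text{ letter $k$ is }x_1}w_k\;-\sum_{k:\text{ letter $k$ is }x_1^{-1}}w_{k-1}.
\]
Since $w$ is cyclically reduced, no $w_k$ occurs twice in this expression, and $w_0$ and $w_\ell$ do not both occur. For $j<k$ with $(j,k)\ne(0,\ell)$, the word $w_jw_k^{-1}$ is non-trivial and shorter than $w$, so it vanishes only on a null set. Hence, for almost every $g\in G^d$, the element $D(g)\in\Fp[G]$ is non-zero and has support of size at most $\ell$.

Set
\[
A_i=\{g\in G^d:w(g)\in N_i\},\qquad B_i=\{g\in A_i:V_iD(g)\ne0\}.
\]
Both sets are unions of cosets of $N_i^d$. For $g\in A_i$ and $n\in N_i$, the following holds in $V_i$, written additively:
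\[
w(g_1n,g_2,\ldots,g_d)=w(g)+nD(g).
\]
If $g\in B_i$, this is a non-constant affine function of $n\in V_i$, so it vanishes with probability at most $1/p$. Therefore
\[
\mu(A_i)-\mu(A_{i+1})\ge(1-1/p)\,\mu(B_i),
\]
and so $\sum_i\mu(B_i)<\infty$. By the Borel--Cantelli lemma, almost every $g\in G_w$ lies in only finitely many $B_i$. As $G_w\subseteq A_i$ for all $i$, this means that $D(g)\in\mathfrak a$. The set $G_w$ has positive measure, so some $g$ has both of the properties we have found.
\end{proof}

Write $\Delta(G)$ for the subgroup of elements of $G$ with finitely many conjugates. When $\Delta(G)$ is trivial, an annihilator can be moved into any open normal subgroup, at a cost that does not depend on that subgroup.

\begin{prop}\label{prop:shorten}
Suppose that $\Delta(G)=1$ and that $G$ has a probabilistic identity. Then there exists $s\in\N$ such that, for every open normal subgroup $H$, the ideal $\mathfrak a$ contains a non-zero $\alpha\in\Fp[H]$ with $|\supp\alpha|\le s$.
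\end{prop}

\begin{proof}
Let $\beta\in\mathfrak a$ be non-zero, with $|\supp\beta|\le t$, and suppose that its support meets exactly $k\ge2$ cosets of $H$. We shall find a non-zero element of $\mathfrak a$ whose support has size at most $2t^2$ and meets fewer than $k$ cosets.

After multiplying $\beta$ by a group element, we may assume that its component $\alpha$ in $\Fp[H]$ is non-zero. For $h\in H$, consider
\[
\beta_h=\alpha h\beta-\beta h\alpha\in\mathfrak a.
\]
Its support has size at most $2t^2$. If $\beta'$ is the component of $\beta$ on some coset of $H$, then the component of $\beta_h$ on that coset is $\alpha h\beta'-\beta'h\alpha$. This vanishes for the coset $H$ itself, so the support of $\beta_h$ meets fewer than $k$ cosets.

It remains to choose $h$ with $\beta_h\ne0$. Let $\beta'\ne0$ be a component on a coset other than $H$, and fix $a_0\in\supp\alpha$ and $b_0\in\supp\beta'$. The term $a_0hb_0$ can cancel only if, for some $a\in\supp\alpha$ and $b\in\supp\beta'$, either
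\[
a_0hb_0=ahb\ \text{ with }a\ne a_0,\qquad\text{or}\qquad a_0hb_0=bha.
\]
The first equation prescribes the conjugate of $a^{-1}a_0\ne1$ by $h$. The second prescribes the conjugate of $b^{-1}a_0$, which is non-trivial because it lies outside $H$. Each equation thus confines $h$ to a coset of the centraliser of a non-trivial element. Such a centraliser has infinite index, since $\Delta(G)=1$, and so the coset is null. Hence $\beta_h\ne0$ for almost every $h\in H$.

Start from the element given by Lemma~\ref{lem:fox}. After fewer than $\ell$ of these steps we reach an element supported on a single coset, and we translate it into $\Fp[H]$. The resulting bound on the support depends only on $\ell$.
\end{proof}

\section{Groups of positive rank gradient}\label{sec:rg}

We first reduce to the setting of Proposition~\ref{prop:shorten}.

\begin{lemma}\label{lem:fc}
Let $G$ be a finitely generated pro-$p$ group with $\RG(G)>0$. Then $\Delta=\Delta(G)$ is finite. Moreover, $\Delta(G/\Delta)=1$ and $\RG(G/\Delta)>0$.
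\end{lemma}

\begin{proof}
Note that $G$ is infinite. Let $Z$ be the closed subgroup generated by finitely many finite conjugacy classes of $G$. It is finitely generated and its centre is open in it. Hence there exists $e$ such that every closed subgroup of $Z$ is generated by $e$ elements. For an open normal subgroup $N$ of $G$, Schreier's inequality gives
\[
d(N)\le d(N\cap Z)+d(NZ/Z)\le e+d(G)[G:NZ].
\]
Therefore
\[
\RG(G)\le\frac{e}{[G:N]}+\frac{d(G)}{[Z:Z\cap N]}.
\]
Letting $N$ shrink, we find that $Z$ is finite, of order at most $d(G)/\RG(G)$. The group $\Delta$ is the directed union of these subgroups $Z$, so it is finite too.

As $\Delta$ is finite, an element whose image in $G/\Delta$ has finitely many conjugates lies in $\Delta$. Finally, every open normal subgroup $N\ge\Delta$ satisfies
\[
d(N/\Delta)\ge\max\{1,\ \RG(G)[G:N]-|\Delta|\},
\]
which implies $\RG(G/\Delta)>0$.
\end{proof}

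We also need the standard uncertainty inequality for group algebras.

\begin{lemma}\label{lem:uncertainty}
Let $Q$ be a finite group, and let $0\ne\alpha\in\Fp[Q]$ have support of size at most $s$. Then $\dim\Fp[Q]\alpha\ge|Q|/s$.
\end{lemma}

\begin{proof}
Choose translates $q_1\alpha,q_2\alpha,\ldots$ so that the support of each contains a point outside the supports of the earlier ones. We can continue until the supports cover $Q$, which takes at least $|Q|/s$ steps. The chosen translates are linearly independent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rg}]
Suppose that $\mu(w^{-1}(g))>0$ for some $w\ne1$ and $g\in G$. As in the proof of Theorem~\ref{thm:main}, we have $g\in\Delta(G)$. By Lemma~\ref{lem:fc}, we may pass to $G/\Delta(G)$, and so assume that $\Delta(G)=1$ and that $w$ is a probabilistic identity.

Let $s\ge2$ be as in Proposition~\ref{prop:shorten}. By the definition of rank gradient, there is an open normal subgroup $H$ such that $r=d(H)$ satisfies
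\begin{equation}\label{eq:H}
(1-1/s)\,r<\RG(G)[G:H].
\end{equation}
Choose a non-zero $\alpha\in\mathfrak a\cap\Fp[H]$ with $|\supp\alpha|\le s$. Take $i$ large enough that $N_i\le H$, that $V_i\alpha=0$, and that the elements of $\supp\alpha$ are distinct in $Q=H/N_i$.

Choose an epimorphism $F_r\to H/N_{i+1}$, and let $R$ be the kernel of the induced map $F_r\to Q$. The relation module $R/R'R^p$ maps onto $V_i$. It also embeds in $\Fp[Q]^r$, as the space of $1$-cycles of the Cayley graph of $Q$. Thus $V_i$ is a subquotient of $\Fp[Q]^r$.

Since $\alpha$ annihilates $V_i$, its rank on $\Fp[Q]^r$ is at most $r|Q|-\dim V_i$. By Lemma~\ref{lem:uncertainty}, that rank is at least $r|Q|/s$. Hence
\[
(1-1/s)\,r\,|Q|\ge\dim V_i=d(N_i)\ge\RG(G)[G:H]\,|Q|,
\]
which contradicts \eqref{eq:H}. The last assertion of the theorem follows because there are only countably many words.
\end{proof}

\section{Limits of the nilpotence theorem}\label{sec:examples}

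We close with two examples, of a kind familiar from the theory of splitting automorphisms \cite{khukhro}. Let $\zeta$ be a primitive $p$th root of unity, let $A$ be the additive group of $\Z_p[\zeta]$, and set $Q=A\rtimes\langle\zeta\rangle$. Every element of $Q\setminus A$ has order $p$, because the powers of a primitive $p$th root of unity sum to zero. The word $x^p$ is therefore a coset identity of $Q$, and it is not a law of $C_p\wr C_p$. The group $Q$ is not nilpotent, so Theorem~\ref{thm:main} cannot avoid passing to an open subgroup.

Now let $G=\Fp[[Q]]\rtimes Q$, a finitely generated pro-$p$ group. If the image of $x\in G$ in $Q$ lies outside $A$, then $x^p\in\Fp[[Q]]$, and so $x^{p^2}=1$. Thus $x^{p^2}$ is a coset identity of $G$. It is not a law of $C_p\wr C_{p^2}$, in which $yz$ has order $p^3$.

However, $G$ is not virtually nilpotent. Every open subgroup contains a non-trivial $t\in A$ and a non-zero $b\in\Fp[[A]]$. The ring $\Fp[[A]]$ is a power series ring over $\Fp$, and hence a domain, so $[b,{}_k\,t]=b(t-1)^k\ne0$ for every $k$. It follows that $C_p\wr C_p$ cannot be replaced by $C_p\wr C_{p^2}$ in Theorem~\ref{thm:main}, for any prime $p$.

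\end{document}
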